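# Ising critical behavior off the Nishimori line in a spin glass with correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recently introduced spin glass with correlated disorder maps exactly to the pure Ising model on the Nishimori line (NL). We prove that on the square lattice this mapping remains asymptotically exact off the NL. Let $t>0$ be the distance of the disorder parameter from its critical value. If the inverse temperature differs from its NL value by at most $t^\theta$, with $\theta>11/16$, the magnetization and the spin-glass order parameter are both asymptotic to the Onsager–Yang magnetization as $t\to0$. The Ising exponent $1/8$ and its amplitude therefore hold along every straight line through the critical point, except the line of constant disorder. The ferromagnetic phase boundary is tangent to that line, on both the high- and the low-temperature side. We also show that spin correlations of individual samples stay close to their NL values. The number $11/16$ is half the fractal dimension of critical Ising domain walls.

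## I. INTRODUCTION

Gauge symmetry is one of the few sources of exact information on finite-dimensional spin glasses [1]. Its identities hold on the Nishimori line (NL), where the temperature is matched to the disorder, and the critical point on this line is expected to be multicritical [2]. Nishimori [3] recently found a correlated disorder distribution for which the NL is solvable: averaged spin correlations there equal those of the pure Ising model at an effective temperature. A closely related structure, the higher Nishimori line, arises in Bayesian inference for the Ising model [4–7].

The mapping of Ref. [3] stops at the line. Away from it, the gauge inequality excludes ferromagnetic order beyond the critical disorder but does not establish order anywhere. The distinction matters, because in a related correlated model temperature chaos would confine the ferromagnetic phase to the NL itself [8]. Mismatched temperatures have been studied by field theory and simulation [9], and rigorous results on the shape of the phase boundary exist for mean-field models and a decorated lattice [10]. To our knowledge, neither the critical behavior off the NL nor the direction of the phase boundary has been established for the model of Ref. [3].

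In this paper we settle both questions on the ordered side of the critical point of the square lattice. We prove that the order parameters are asymptotically those of the pure Ising model in the whole ordered-side neighborhood of this point, apart from a cusp around the line of constant disorder. The phase boundary lies inside the cusp. It thus has the vertical tangent that renormalization-group arguments predict for independent disorder [2].

The main idea is to cool one replica while heating a second by the same amount. Their overlap is still an exact Ising model, and the two shifts cancel to first order when we average over flips of its domain walls. Such flips are familiar from Houdayer's algorithm and from disagreement percolation [11,12]. What remains is a random energy proportional to the square root of the length of a wall, as in the droplet picture of temperature chaos [13]. Here this estimate can be proved, because the walls are Ising interfaces of dimension $11/8$. To reach the thermodynamic limit we combine an inequality of Simon–Lieb type [14] with the multiscale method of localization theory [15].

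Section II defines the model and states the results. Section III treats a temperature shift in a bounded region, and Sec. IV removes this restriction. The order parameters are evaluated in Sec. V, and Sec. VI contains a summary and discussion. Estimates that concern only the pure Ising model are derived in the Appendix.

## II. MODEL AND RESULTS

This section fixes the notation and states the three results to be proved.

### A. Model

Let $\Lambda$ be a rectangle of the square lattice, with all spins outside it fixed to $+1$. We consider the bonds $b=\langle ij\rangle$ with at least one end in $\Lambda$, and write $S_b=S_iS_j$ and $S_A=\prod_{i\in A}S_i$. Distances are measured in the maximum norm. The model of Ref. [3] is

$$H=-\sum_b\tau_bS_b,\qquad P(\tau)\propto Z_\tau(\beta_p)\,e^{\beta_p\sum_b\tau_b},\tag{1}$$

where $\tau_b=\pm1$ and $Z_\tau(\beta_p)$ is the partition function of $H$ at inverse temperature $\beta_p$. Thermal averages at $\beta$ are written $\langle\cdots\rangle_\beta$, and averages over $P$ are written $[\cdots]$.

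On the NL, $\beta=\beta_p$, one has $[\langle S_A\rangle_{\beta_p}]=\langle S_A\rangle^{\rm I}$. The right-hand side refers to the pure Ising model at the inverse temperature $\beta_e$ given by

$$e^{2\beta_e}=\cosh2\beta_p.\tag{2}$$

The Ising critical value $\beta_e=\beta_c$ corresponds to $\beta_p=\beta_*=0.764\ldots$, where $\cosh2\beta_*=1+\sqrt2$. We put $t=\beta_p-\beta_*$. For small $|t|$, the difference $\beta_e-\beta_c$ lies between $0.9t$ and $t$.

The order parameters are

$$m=\lim\frac1{|\Lambda|}\sum_i[\langle S_i\rangle_\beta],\qquad q=\lim\frac1{|\Lambda|}\sum_i[\langle S_i\rangle_\beta^2],\tag{3}$$

along growing squares. Our statements apply to every limit point. On the NL with $t>0$, both equal the Onsager–Yang magnetization [16],

$$m_{\rm I}=\left(1-\frac{16\cosh^42\beta_p}{\sinh^82\beta_p}\right)^{1/8}\sim\text{const}\times t^{1/8}.\tag{4}$$

### B. Results

Fix $\theta$ and $\varphi$ with $11/16<\theta\le1$ and $0<\varphi<\theta-11/16$.

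*Order parameters.* For all sufficiently small $t>0$ and all $\beta$ with $|\beta-\beta_p|\le t^\theta$,

$$\left|\frac m{m_{\rm I}}-1\right|\le t^\varphi,\qquad\left|\frac q{m_{\rm I}}-1\right|\le t^\varphi.\tag{5}$$

*Individual samples.* Fix an integer $n$. For sufficiently small $t>0$ and the same range of $\beta$, every $\Lambda$ and every set $A$ of at most $n$ sites satisfy

$$P\Big(\big|\langle S_A\rangle_\beta-\langle S_A\rangle_{\beta_p}\big|>t^\varphi\Big)\le t^n.\tag{6}$$

*Finite systems.* There is $\delta>0$ for which the following holds for either sign of $t$. Let $\Lambda$ be an $L\times L$ square with $L$ large, and let $|t|\le L^{-1+\delta}$, $|\beta-\beta_p|\le L^{-\theta}$ and $|A|\le n$. Then

$$P\Big(\big|\langle S_A\rangle_\beta-\langle S_A\rangle_{\beta_p}\big|>L^{-\varphi}\Big)\le L^{-n}.\tag{7}$$

### C. Consequences for the phase diagram

The gauge inequality gives $m=0$ at all temperatures when $t\le0$ [3]. On any straight line $\beta-\beta_*=kt$ we have $|\beta-\beta_p|\le t^\theta$ for $\theta<1$ and small $t>0$. By Eq. (5), ferromagnetic order therefore sets in exactly at $t=0$ on every such line, with the exponent and amplitude of Eq. (4). The NL is the special case $k=1$.

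More generally, let $1<\psi<16/11$ and choose $11/16<\theta<1/\psi$. Near the critical point, $t\ge|\beta-\beta_*|^\psi$ implies $|\beta-\beta_p|\le t^{1/\psi}+t\le t^\theta$. The boundary of the ferromagnetic phase is consequently confined to

$$0\le\beta_p-\beta_*\le|\beta-\beta_*|^\psi,\tag{8}$$

both above and below the NL.

## III. TEMPERATURE SHIFT IN A BOUNDED REGION

We allow the inverse temperature to depend on the bond, $K_b=\beta_p+\epsilon_b$. We show that a shift confined to a region of size $L$ has little effect when $|\epsilon_b|\ll L^{-11/16}$.

### A. Two replicas with opposite shifts

Consider the joint distribution

$$\mathbb P'(\tau,S^1,S^2)\propto\exp\sum_b\tau_b\big\{(\beta_p+\epsilon_b)S^1_b+(\beta_p-\epsilon_b)S^2_b\big\},\tag{9}$$

and let $\mathbb P$ be the case $\epsilon_b\equiv0$. The expectations are $\mathbb E'$ and $\mathbb E$. Given $\tau$, the replicas are independent thermal samples.

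Let $\sigma_i=S_i^1S_i^2$. The sum over $\tau_b$ gives $2\cosh2\beta_p$ if $\sigma_b=1$ and $2\cosh2\epsilon_b$ if $\sigma_b=-1$. Hence $\sigma$ is a pure Ising model with couplings

$$J_b=\beta_e-\tfrac12\ln\cosh2\epsilon_b\in[\beta_e-\epsilon_b^2,\ \beta_e].\tag{10}$$

This is the calculation of Ref. [3] with unequal temperatures. Note that $J_b$ has no term linear in $\epsilon_b$.

Put $\tilde\tau_b=\tau_bS_b^1$. Under $\mathbb P$, the pair $(\tilde\tau,\sigma)$ has weight $\prod_be^{\beta_p\tilde\tau_b(1+\sigma_b)}$, so $\tilde\tau$ has the distribution (1). Given $\sigma$, the $\tilde\tau_b$ are independent, the law of each depends only on $\sigma_b$, and it is symmetric when $\sigma_b=-1$.

Let $f^K_A$ be the thermal average of $S_A$ with couplings $K_b\tau_b$, and let $f_A$ be its value for $K\equiv\beta_p$. Replacing $\tau$ by $\tilde\tau$ multiplies these averages by $S_A^1$. Thus $|f_A^K-f_A|$ has the same distribution as in the original model, and

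$$[\langle S_A\rangle_K]=\mathbb E f_Af_A^K,\qquad[\langle S_A\rangle_K^2]=\mathbb E(f_A^K)^2,\qquad\mathbb Ef_A^2=\langle\sigma_A\rangle^{\rm I}.\tag{11}$$

### B. Averaging over domain walls

We identify each bond with the edge of the dual rectangle $\Lambda^*$ that crosses it. The map $S\mapsto\omega(S)=\{b:S_b=-1\}$ is a bijection onto the subgraphs of $\Lambda^*$ with all degrees even. We divide $\omega(\sigma)$ into closed *contours*, which turn around the minus sites wherever four edges meet.

To *flip* a contour $\gamma$ is to reverse both replicas at all sites that it encloses. This changes $S^1_b$ and $S^2_b$ exactly for $b\in\gamma$, where $S^1_b+S^2_b=0$. Flips therefore commute and preserve $\tau$, $\sigma$ and $\mathbb P$.

The density of $\mathbb P'$ with respect to $\mathbb P$ is $e^X/\mathbb Ee^X$, where

$$X=\sum_\gamma X_\gamma,\qquad X_\gamma=2\sum_{b\in\gamma}\epsilon_b\tilde\tau_b.\tag{12}$$

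Flipping $\gamma$ reverses $X_\gamma$ alone. Let $\mathcal U$ be a family of contours determined by $\sigma$. Averaging the density over flips of all the other contours gives

$$Y=\frac1{\mathbb Ee^X}\prod_{\gamma\in\mathcal U}e^{X_\gamma}\prod_{\gamma\notin\mathcal U}\cosh X_\gamma.\tag{13}$$

For every observable $G$ that is invariant under those flips,

$$\mathbb E'G=\mathbb E(YG).\tag{14}$$

### C. Size of the averaged weight

Let $\epsilon_b$ vanish outside a region $R$, the union of at most $n$ rectangles of $\Lambda^*$ with sides at most $L$. The system $\Lambda$ may be arbitrarily large. Fix $\eta>0$ and $0<\delta<\min(\eta/60,1/10)$, and assume

$$|t|\le L^{-1+\delta},\qquad|\epsilon_b|\le\epsilon,\qquad\epsilon\ge L^{-2},\qquad\zeta\equiv\epsilon L^{11/16+\eta}\le\tfrac1{10}.\tag{15}$$

We call $\mathcal U$ *admissible* if it includes every contour not contained in $R$, and each of its other members comes within four times its diameter of one of at most $n$ marked sites.

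A quantity is *negligible* if it decays faster than every power of $L$, uniformly in $\Lambda$, in positions and in the shifts. An event holds *with high probability* if its complement has negligible probability. Polynomially many such events may be imposed together. Constants $C$ do not depend on $L$, $t$ or $\Lambda$.

The Appendix proves two properties of the pure model with couplings $J_b=\beta_c+O(L^{-1+\delta})$, for large $L$. Here $u_c=1/\sqrt2$ is the critical nearest-neighbor correlation.

(i) The bond averages satisfy $\sum_{b\in R}|\langle\sigma_b\rangle_J-u_c|\le L^{1+2\delta}$.

(ii) With high probability, for every $1\le s\le L$ and every square $Q$ of side $s$, at most $L^{\eta/4}s^{11/8}$ bonds of $Q\cap R$ lie on contours of diameter at least $s$.

We now show that, for admissible $\mathcal U$,

$$|Y-1|\le\zeta\quad\text{with high probability under }\mathbb P,\tag{16}$$

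$$\mathbb E(Y1_{\mathcal B})\ \text{is negligible whenever }\mathbb P(\mathcal B)\text{ is negligible}.\tag{17}$$

Let $V_\gamma=\prod_{b\in\gamma}\cosh2\epsilon_b$ and $V=\prod_\gamma V_\gamma=\mathbb E(e^X|\sigma)$. Then

$$Y=\frac V{\mathbb EV}\prod_\gamma y_\gamma,\tag{18}$$

where $y_\gamma=e^{X_\gamma}/V_\gamma$ for $\gamma\in\mathcal U$ and $y_\gamma=\cosh X_\gamma/V_\gamma$ otherwise. Given $\sigma$, the $y_\gamma$ are independent with mean one.

The first factor in Eq. (18) is controlled by the Ising energy. We have $V\propto e^{-F}$ with

$$F=\tfrac12\sum_b(\sigma_b-u_c)\ln\cosh2\epsilon_b.$$

The $z$ derivative of $\ln\langle e^{zF}\rangle$ is the mean of $F$ in an Ising model whose couplings are shifted by at most $|z|\epsilon^2$. By (i),

$$|\ln\langle e^{zF}\rangle|\le|z|\,\epsilon^2L^{1+2\delta}\qquad\text{for }|z|\le\epsilon^{-2}L^{-1+\delta},$$

under both $\mathbb P$ and $\mathbb P'$. Markov's inequality at the two extreme values of $z$ gives $|F|\le\epsilon^2L^{1+3\delta}$ with high probability.

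Call $\sigma$ *typical* if it satisfies this bound and (ii). It is typical with high probability under both measures. Using also the value $z=-1$, we find for typical $\sigma$ that $|\ln(V/\mathbb EV)|\le2\epsilon^2L^{1+3\delta}=o(\zeta)$.

The second factor is controlled by the lengths of the contours. Let $v_\gamma=4\sum_{b\in\gamma}\epsilon_b^2$ be the conditional variance of $X_\gamma$. Group the contours by diameter in $[s,2s)$ with $s=1,2,4,\ldots$, the last group containing all diameters of order $L$ or more.

By (ii), one contour of a group has at most $CL^{\eta/4}s^{11/8}$ bonds in $R$. The whole group has at most $C(L/s)^2$ times this number. Its members that leave $R$ stay near the side of a rectangle and have at most $CL/s$ times this number. Those near a marked site have at most $C$ times this number. With $\zeta_0=\epsilon L^{11/16+\eta/4}$, summation over $s$ gives

$$\sum_{\gamma\in\mathcal U}v_\gamma\le\zeta_0^2,\qquad\sum_\gamma v_\gamma^2\le\zeta_0^4.\tag{19}$$

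The function $\phi_\gamma(z)=\ln\mathbb E(y_\gamma^z|\sigma)$ vanishes at $z=0$ and $z=1$. Its second derivative is the variance of $\ln y_\gamma$ under the law weighted by $y_\gamma^z$. For $\gamma\in\mathcal U$ this variance is at most $v_\gamma$.

For $\gamma\notin\mathcal U$ it is at most $Cv_\gamma^2$, provided $|z|v_\gamma\le1/2$. To see this, note that $0\le\ln\cosh X_\gamma\le X_\gamma^2/2$. A sum of independent signs is sub-Gaussian, so $\mathbb E(X_\gamma^4e^{X_\gamma^2/4v_\gamma}|\sigma)\le Cv_\gamma^2$. Jensen's inequality bounds the normalization $\mathbb E(\cosh^zX_\gamma|\sigma)$ below by $e^{-1/4}$.

Combining these bounds with Eq. (19), we obtain for typical $\sigma$

$$\ln\mathbb E\Big(\prod_\gamma y_\gamma^z\,\Big|\,\sigma\Big)\le C(1+z^2)\zeta_0^2,\qquad|z|\le1/\zeta_0.\tag{20}$$

The values $z=\pm1/\zeta_0$ give $|\sum_\gamma\ln y_\gamma|\le\zeta_0L^{\eta/4}=o(\zeta)$ with high probability. This proves Eq. (16). The value $z=2$ gives $\mathbb E(Y^21_{\rm typical})\le C$. Hence

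$$\mathbb E(Y1_{\mathcal B})\le\mathbb P'(\sigma\text{ not typical})+C\,\mathbb P(\mathcal B)^{1/2},$$

which proves Eq. (17).

### D. Spin correlations

Let $\mathcal U$ be admissible and include every contour that encloses a site of $A$. The remaining flips preserve $S_A^1$ and $\tau$, so Eq. (14) gives

$$f_A^K=\frac{\mathbb E(S_A^1Y|\tau)}{\mathbb E(Y|\tau)}.\tag{21}$$

Since $|f_A^K|\le1$, it follows that $|f_A^K-f_A|\le2\,\mathbb E(|Y-1|\,|\,\tau)$. Equations (16) and (17) and Markov's inequality show that $\mathbb E(|Y-1|\,|\,\tau)\le2\zeta$ with high probability. Therefore

$$|f_A^K-f_A|\le4\zeta\quad\text{with high probability}.\tag{22}$$

Taking $R=\Lambda^*$, $\epsilon=L^{-\theta}$ and $\eta<\theta-11/16-\varphi$ proves Eq. (7).

## IV. THERMODYNAMIC LIMIT

We next show that, for $t>0$, a temperature shift far from $A$ has a negligible effect on $\langle S_A\rangle$. From now on

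$$\epsilon=t^\theta,\qquad\ell_0=\lceil t^{-1-\delta}\rceil,\qquad L=20\ell_0,$$

with $\eta$ and $\delta$ so small that $(1+\delta)(11/16+\eta)<\theta-\varphi$. For small $t$, Eq. (15) then holds and $\zeta\ln L=o(t^\varphi)$. In this section $K$ is any nonrandom profile with $|K_b-\beta_p|\le\epsilon$ on all of $\Lambda^*$. In particular $0<K_b<1$.

### A. Inequalities for the disorder correlator

For a rectangle $B\subset\Lambda^*$ and dual sites $x,y\in B$, define the disorder correlator [17]

$$D_B(x,y)=\frac{\sum_{\omega\subset B,\ \partial\omega=\{x,y\}}w(\omega)}{\sum_{\omega\subset B,\ \partial\omega=\emptyset}w(\omega)},\qquad w(\omega)=\prod_{b\in\omega}e^{-2K_b\tilde\tau_b}.\tag{23}$$

Here $\partial\omega$ is the set of sites of odd degree, and $D_B(x,x)=1$. The weights are positive even though the system is frustrated. Taking the symmetric difference of $\omega$ with a shortest path from $x$ to $y$ shows that

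$$D_B(x,y)\le e^{4|x-y|}.\tag{24}$$

Let $B'$ be the part of $B$ within distance $\ell$ of $x$. Then

$$D_B(x,y)\le D_{B'}(x,y)+\sum_{u\in B',\ |u-x|=\ell}D_{B'}(x,u)\,D_B(u,y),\tag{25}$$

where the first term is absent if $y\notin B'$.

To prove this, take $\omega\subset B$ with $\partial\omega=\{x,y\}$ and $\omega'\subset B'$ with $\partial\omega'=\emptyset$. Their symmetric difference contains a path from $x$ to $y$. Select one by a rule depending only on $\omega\triangle\omega'$, and stop it when it first reaches $y$ or distance $\ell$ from $x$. Call the resulting path $\pi$ and its end $u$.

The map $(\omega,\omega')\mapsto(\omega\triangle\pi,\omega'\triangle\pi)$ preserves the product of weights. It also preserves the symmetric difference, so it is injective. The new subgraphs have odd sites $\{u,y\}$ and $\{x,u\}$, the first set being empty if $u=y$. Summing and dividing by the two partition functions gives Eq. (25).

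Now take two independent thermal samples $S,S'$ at the same profile $K$. Let $c(x,y)$ be the thermal probability that $x$ and $y$ are connected in $\omega(S)\triangle\omega(S')$. The same exchange along a path gives

$$c(x,y)\le D_{\Lambda^*}(x,y)^2.\tag{26}$$

Contour flips also bound covariances. Write

$$\langle S_A;S_b\rangle=\tfrac12\langle(S_A-S_A')(S_b-S'_b)\rangle.$$

Only configurations in which $b$ lies on a contour of $SS'$ contribute. Flipping that contour reverses the second factor, and it leaves the first unchanged unless the contour encloses a site of $A$. Thus

$$|\langle S_A;S_b\rangle|\le2\,\mathrm{Prob}(\text{a contour through }b\text{ encloses a site of }A).\tag{27}$$

These arguments apply equally to the pure model, whose disorder correlator we denote by $D^{\rm I}$. It is the spin correlation of the dual Ising model, and it obeys (see the Appendix)

$$D^{\rm I}_B(x,y)\le e^{-2h|x-y|}\qquad\text{if all }J_b\ge\beta_c+h.\tag{28}$$

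Let $g_1,g_2$ take values in $[0,1]$ and depend on the $\sigma_b$ in disjoint rectangles $B_1,B_2$. In two copies of the pure model, flip all contours with a bond in $B_1$. This exchanges the two values of $g_1$, and it preserves those of $g_2$ unless one of these contours meets $B_2$. By Eq. (26),

$$|\langle g_1;g_2\rangle^{\rm I}|\le\sum_{x\in B_1,\,y\in B_2}D^{\rm I}_{\Lambda^*}(x,y)^2.\tag{29}$$

### B. Induction over length scales

Put $\kappa=\delta/2$ and $\lambda_0=\ell_0^\kappa$, and define

$$N_k=\lceil\ell_k^{1-\kappa/2}\rceil,\qquad\ell_{k+1}=N_k\ell_k,\qquad\lambda_{k+1}=N_k\lambda_k/2.$$

For small $t$, induction gives $\ell_{k+1}\le\ell_k^2$, $\lambda_k\ge\ell_k^\kappa$ and $t\ell_k\ge2\ell_k^\kappa$.

Call $x$ *$k$-good* if every rectangle $B\subset\Lambda^*$ that contains $x$ and lies within distance $\ell_k$ of it satisfies

$$\sum_{u\in B,\ |u-x|=\ell_k}D_B(x,u)\le e^{-\lambda_k},\qquad\max_{y\in B}D_B(x,y)\le e^{\lambda_k/2}.\tag{30}$$

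Let $p_k$ be the largest probability that a given site is not $k$-good. We show that, for every $n$ and sufficiently small $t$,

$$p_k\le\ell_k^{-n}\quad\text{for all }k.\tag{31}$$

We begin with $k=0$. Apply Sec. III with $R=B$, with $\epsilon_b=K_b-\beta_p$ on $B$ and zero elsewhere, and with $\mathcal U$ the contours not contained in $B$.

Replacing $\omega(S^1)$ by its symmetric difference with an even subgraph of $B$ multiplies the numerator and denominator of Eq. (23) by the same factor. So $D_B$ is constant on each class of configurations $S^1$ related in this way. In particular it is invariant under flips of contours contained in $B$.

In computing $\mathbb E'D_B(x,y)$, sum first over $S^1$ within a class. This cancels the denominator of Eq. (23). The remaining sums run once over every subgraph of $\Lambda^*$ with odd sites $\{x,y\}$. Summing over $\tau$ as in Eq. (10), we find

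$$\mathbb E'D_B(x,y)=D^{\rm I}_{\Lambda^*}(x,y)\le e^{-t|x-y|}.\tag{32}$$

The inequality holds because $J_b\ge\beta_c+0.9t-\epsilon^2\ge\beta_c+t/2$. The identity extends the NL result for the averaged disorder correlator [6] to shifted temperatures and subrectangles.

Let $\mathcal A$ be the event that Eq. (30) fails for $B$. By Eq. (32) and Markov's inequality, $\mathbb P'(\mathcal A)\le C\ell_0^2e^{-\lambda_0/2}$. By Eq. (14),

$$\mathbb P(\mathcal A)\le\mathbb P(Y<1/2)+2\,\mathbb P'(\mathcal A),$$

which is negligible. There are at most $C\ell_0^4$ rectangles $B$, so Eq. (31) holds for $k=0$.

For the inductive step, consider the square of radius $\ell_{k+1}$ around a site $z$. Suppose that any two of its sites that are not $k$-good lie within $4\ell_k$ of each other. We claim that $z$ is $(k+1)$-good.

Take a rectangle $B$ in this square and $x,y\in B$. If $|x-y|>4\ell_k$, at least one of the two sites is $k$-good. By Eq. (25), we can move it a distance $\ell_k$ so that $D_B$ increases by a factor of at least $e^{\lambda_k}$. Repeat this as long as the distance exceeds $4\ell_k$. The procedure ends because $B$ is finite, and at the end $D_B\le e^{16\ell_k}$ by Eq. (24).

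Thus $D_B(x,y)\le e^{16\ell_k}$ for all pairs. For pairs at distance $\ell_{k+1}$, at least $N_k-4$ moves are made, so $D_B(x,y)\le e^{16\ell_k-(N_k-4)\lambda_k}$. Since $N_k\lambda_k\ge\ell_k^{1+\kappa/2}$, both conditions (30) hold at scale $k+1$ when $\ell_0$ is large.

For two sites more than $4\ell_k$ apart, the events of being $k$-good are independent given $\sigma$. Their conditional probabilities depend only on the $\sigma_b$ within distance $\ell_k$ of the respective site. Equations (28) and (29) therefore give

$$p_{k+1}\le C\ell_{k+1}^4\big(p_k^2+\ell_k^4e^{-t\ell_k}\big).$$

As $\ell_{k+1}\le2\ell_k^{2-\kappa/2}$, this propagates Eq. (31) for any $n>16/\kappa$, and hence proves it for all $n$.

### C. Removal of the distant shift

Let $r=|x-y|>\ell_0$, and choose $k$ with $\ell_k<r\le\ell_{k+1}$. Consider the event that, for every $j\ge k$, all sites within $\ell_{j+1}$ of $y$ are $j$-good. By Eq. (31), it fails with probability at most $C\ell_k^{4-n}$.

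On this event, let $M$ be the maximum of $D_{\Lambda^*}(z,y)$ over $z$. The maximum cannot occur where $\ell_j<|z-y|\le\ell_{j+1}$ with $j>k$, because Eq. (25) would give $M\le e^{-\lambda_j}M$. It therefore occurs at a $k$-good site, where Eq. (25) gives $M\le e^{\lambda_k/2}+e^{-\lambda_k}M$.

Hence $M\le2e^{\lambda_k/2}$, and one more use of Eq. (25) gives $D_{\Lambda^*}(x,y)\le2e^{-\lambda_k/2}$. With Eq. (26) and $c\le1$, we obtain

$$[c(x,y)]\le Cr^{2-n/2}\qquad(r>\ell_0).\tag{33}$$

Now let $R$ contain all bonds within distance $3\ell_0$ of $A$. Keep the inverse temperature equal to $\beta$ on $R$, and change it continuously from $\beta_p$ to $\beta$ outside $R$. Equation (33) holds for every intermediate profile.

The derivative of $\langle S_A\rangle$ with respect to $K_b$ has modulus $|\langle S_A;S_b\rangle|$. If $b$ is at distance $r$ from $A$, a contour through $b$ that encloses a site of $A$ reaches distance $r-O(1)$ from $b$. There are $O(r)$ such bonds and $O(r)$ sites at that distance from each. Equations (27) and (33) yield

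$$\mathbb E\,|f_A^\beta-f_A^K|\le C\sum_{r>\ell_0}r^{4-n/2},\tag{34}$$

where $K$ now equals $\beta$ on $R$ and $\beta_p$ elsewhere. Since $n$ is arbitrary, this is negligible. Together with Eq. (22), it proves Eq. (6).

Equations (6) and (11) and the Schwarz inequality also give

$$\big|[\langle S_A\rangle_\beta]-\langle S_A\rangle^{\rm I}\big|\le Ct^\varphi\big(\langle S_A\rangle^{\rm I}\big)^{1/2}.$$

Since $\langle S_iS_j\rangle^{\rm I}\ge m_{\rm I}^2$, the ratio $[\langle S_iS_j\rangle_\beta]/\langle S_iS_j\rangle^{\rm I}$ tends to one uniformly in $i$, $j$ and $\Lambda$ whenever $\theta>13/16$.

## V. MAGNETIZATION AND SPIN-GLASS ORDER PARAMETER

Equation (6) bounds an absolute error, whereas $m_{\rm I}$ itself tends to zero. To obtain the relative error in Eq. (5), we sum over sites before taking absolute values.

Tile the plane by nested squares of sides $2^k$, and let $Q_k(i)$ be the square of side $2^k$ containing $i$. Take one such square $Q$ with side in $[\ell_0,2\ell_0)$, far from the boundary of $\Lambda$. Let $R$ be the concentric square of side $L$. By Eq. (34), for $i\in Q$ we may replace the uniform inverse temperature by the profile $K$ that equals $\beta$ only on $R$.

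Let $\mathcal U_k(i)$ consist of the contours contained in $R$ that have diameter in $[2^k,2^{k+1})$ and come within $2^{k+1}$ of $Q_k(i)$. These families, together with the contours not contained in $R$, form an admissible family that includes every contour enclosing $i$. Its weight (13) is

$$Y_i=Y_\emptyset\prod_k\Pi_k(i),\qquad\Pi_k(i)=\prod_{\gamma\in\mathcal U_k(i)}\frac{e^{X_\gamma}}{\cosh X_\gamma},$$

where $Y_\emptyset$ corresponds to the family of contours not contained in $R$.

By (ii), the total length of $\mathcal U_k(i)$ is at most $CL^{\eta/4}2^{11k/8}$. Apply Hoeffding's inequality, given $\sigma$, to each $X_\gamma$ and to their sum over $\mathcal U_k(i)$. With high probability, each is at most $\epsilon L^{\eta/4}$ times the square root of the corresponding length. Since $|\ln\Pi_k|\le|\sum X_\gamma|+\frac12\sum X_\gamma^2$,

$$|\Pi_k(i)-1|\le\zeta\,(2^k/L)^{11/16}.\tag{35}$$

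Telescoping the product gives

$$Y_i-1=(Y_\emptyset-1)+\sum_kY_\emptyset\,(\Pi_k(i)-1)\prod_{j>k}\Pi_j(i).\tag{36}$$

The first term is at most $\zeta$ in modulus. The $k$th term of the sum is at most $C\zeta(2^k/L)^{11/16}$, and it depends on $i$ only through $Q_k(i)$.

Introduce a second pair of replicas $(S^3,S^4)$, independent of the first given $\tau$, with weights $Y_i'$. The product $Y_iY_i'-1$ has an expansion of the same form as Eq. (36).

Put $\bar y=\mathbb E(Y_\emptyset|\tau)=\mathbb E(Y_i|\tau)$. We restrict to the event $|\bar y-1|\le2\zeta$, which holds with high probability. Equation (21) gives

$$\bar y\,f_if_i^K-f_i^2=\mathbb E\big(S_i^1S_i^3(Y_i-1)\,\big|\,\tau\big),$$

$$\bar y^2(f_i^K)^2-f_i^2=\mathbb E\big(S_i^1S_i^3(Y_iY_i'-1)\,\big|\,\tau\big).\tag{37}$$

Let $\Sigma$ be the sum of either expression over $i\in Q$. Replica configurations that violate Eq. (16) or (35) contribute negligibly to $\mathbb E|\Sigma|$, by Eq. (17). For the product $Y_iY_i'$, we first average over the other pair of replicas, which gives a factor $\bar y\le2$.

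The field $S^1_iS^3_i$ is a pure Ising configuration at $\beta_e$. The Appendix shows that, in the bulk, a square of side $s\le L$ satisfies

$$\Big\langle\Big|\sum_i\sigma_i\Big|\Big\rangle^{\rm I}\le Cs^2\min(s,1/t)^{-1/8}\ln L.\tag{38}$$

Applying this to each term of Eq. (36), on the squares where that term is constant, we find

$$\frac{\mathbb E|\Sigma|}{|Q|}\le C\zeta\ln L\sum_{2^k\le L}\Big(\frac{2^k}L\Big)^{11/16}\min(2^k,1/t)^{-1/8}\le C\zeta\,t^{1/8}\ln L.$$

The last step uses $11/16>1/8$ and $L\ge1/t$.

Finally, divide Eq. (37) by $\bar y$ or $\bar y^2$. This introduces a further error of at most $C\zeta\sum_{i\in Q}f_i^2$, and $\mathbb Ef_i^2$ tends to $m_{\rm I}$ in the bulk. Averaging over the squares $Q$ and using Eq. (11), we conclude that

$$|m-m_{\rm I}|+|q-m_{\rm I}|\le C\zeta\,m_{\rm I}\ln L.$$

Since $\zeta\ln L=o(t^\varphi)$, this proves Eq. (5).

## VI. SUMMARY AND DISCUSSION

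We have extended the Ising mapping of Ref. [3], in asymptotic form, from the NL to the region $|\beta-\beta_p|\le t^\theta$ with $\theta>11/16$. Throughout this region the magnetization and the spin-glass order parameter have the Ising exponent and amplitude. The ferromagnetic boundary passes through the NL critical point with a vertical tangent.

In scaling language one writes $m\approx m_{\rm I}\,\Phi\big((\beta-\beta_p)/t^{y_2}\big)$, where $y_2$ is the second relevant eigenvalue and the eigenvalue along the NL is $y_1=1$. For any nonconstant $\Phi$, Eq. (5) implies $y_2\le11/16$. The finiteness of the specific heat on the NL [3] suggests only $y_2\le1$, which would allow a corner in the phase boundary. The strict inequality $y_2<y_1$ comes from the fractal nature of the domain walls. We have no reason to think that $11/16$ is the exact value.

Several questions remain open. We do not determine what happens inside the cusp (8), and in particular whether the boundary is reentrant. On the paramagnetic side our comparison is limited to the finite systems of Eq. (7), which can be larger than the correlation length by a small power. Section IV does not apply there, because the disorder correlator does not decay. The proof also uses bounded couplings and planar geometry, so the Gaussian model and three dimensions would need further arguments.

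## DATA AVAILABILITY

This work is analytical and involves no data.

## APPENDIX

This Appendix derives Eqs. (28) and (38) and properties (i) and (ii). All statements concern the pure Ising model.

### 1. Correlations near the critical point

We use the Griffiths inequalities and three consequences of the exact solution [16]. The nearest-neighbor correlation $u$ obeys $|u(\beta_c\pm h)-u_c|\le Ch\ln(1/h)$ for $h\le1/4$. The magnetization at $\beta_c+h$ is at most $Ch^{1/8}$. The model dual to coupling $J=\beta_c+h$ has axial inverse correlation length $2J+\ln\tanh J$, which is at least $2h$.

Supermultiplicativity of the dual correlation along an axis gives the exponential bound with prefactor one. The Messager–Miracle-Solé inequality [18] extends it to all directions. The Griffiths inequalities extend it to rectangles and to nonuniform couplings. This is Eq. (28).

To prove (i), let $d$ be the smaller of $L^{1-\delta}$ and the distance from $b$ to the boundary, taken to be at least one. We show that

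$$|\langle\sigma_b\rangle_J-u_c|\le C(\ln L)^2/d.\tag{A1}$$

The lower bound follows from $\langle\sigma_b\rangle_J\ge u(\beta_c-CL^{-1+\delta})$. For the upper bound put $h=(\ln L)/d$. We may assume $h\le1/4$, since Eq. (A1) is otherwise trivial.

Raising all couplings to $\beta_c+h$ and shrinking the system to a square $B'$ of radius $d$ around $b$ increases $\langle\sigma_b\rangle$. If $x,y$ are the ends of the dual edge $b$, then

$$D^{\rm I}(x,y)=\cosh2J-\langle\sigma_b\rangle\sinh2J.$$

By Eqs. (25) and (28), its value in the infinite system exceeds that in $B'$ by at most $8de^{-2hd}\le8/L$. Thus $\langle\sigma_b\rangle_J\le u(\beta_c+h)+C/L$, which proves Eq. (A1). Summation over $R$, or over any region made of a bounded number of rectangles of side $O(L)$, gives (i).

To prove Eq. (38), let $r=|i-j|\ge1$, and raise the coupling to $\beta_c+h$ with $h=(\ln L)/\min(r,1/t)$. Take two copies of the system. If they differ at $i$, some contour encloses $i$, and we flip the first such contour in a fixed ordering. As in Eq. (27), this shows that $\langle\sigma_i;\sigma_j\rangle$ is at most twice the probability that a contour encloses both sites.

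Such a contour crosses the two rays that point away from $i$ and $j$ along their direction of largest separation. Equations (26) and (28) then give

$$\langle\sigma_i;\sigma_j\rangle\le2\sum_{k,l\ge0}e^{-4h(r+k+l)}\le CL^{-2}.$$

In the infinite system it follows that $\langle\sigma_i\sigma_j\rangle^{\rm I}\le Ch^{1/4}$. Summing over pairs and using the Schwarz inequality gives Eq. (38).

### 2. Probability of a long contour

Consider the critical model in a square of radius $r$ with arbitrary boundary spins. We show that, for every $\eta'>0$,

$$\mathrm{Prob}(\text{a contour through a central bond reaches distance }r/2)\le Cr^{-5/8+\eta'}.\tag{A2}$$

We use three published results on the critical model.

(a) In the infinite plane, the probability that an annulus with radii $r\ge2$ and $Nr$ is crossed both by a nearest-neighbor plus path and by a nearest-neighbor minus path is $N^{-5/8+o(1)}$ as $N\to\infty$, uniformly in $r$ (Theorem 1.2 of Ref. [19] and Theorem 1.1 of Ref. [20]).

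(b) In a large square with plus boundary, with probability tending to one, every macroscopic domain-wall loop is within a vanishing macroscopic distance of a loop bordered by a nearest-neighbor plus path. This is the statement on leftmost loops in the main theorem of Ref. [21].

(c) In the random-cluster representation, an annulus with radii $r$ and $2r$ contains a dual circuit with probability bounded below, for any boundary condition [22].

Result (c) allows us to change boundary spins at the cost of a constant factor. Let $Z(a,a')$ be the partition function of this annulus with inner spins $a$ and outer spins $a'$. By the FKG inequality,

$$g(a,a')=\ln\frac{Z(a,a')Z(-,-)}{Z(a,-)Z(-,a')}$$

is increasing in both arguments. Hence $0\le g\le2\ln\{Z(+,+)/Z(+,-)\}$. The ratio $Z(+,-)/Z(+,+)$ is the wired random-cluster probability of no crossing, so $g\le C$ by (c). The probabilities of any event in the inner square, under any two outer boundary conditions, therefore differ by a bounded factor.

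By our convention, every contour is bordered by a nearest-neighbor minus path. By (b), a contour crossing a large annulus of fixed ratio $N$ is also accompanied by a nearest-neighbor plus path across a slightly smaller annulus, up to an event of vanishing probability.

By (a) and the preceding comparison, the crossing probability is thus at most $CN^{-5/8+\eta'/2}$ for all sufficiently large $r$. This holds for any boundary spins at distance $2Nr$, with $C$ independent of $N$. Apply it successively to annuli whose inner radii grow by the factor $4N$, conditioning each time on the spins outside. Choosing $N$ large gives Eq. (A2).

### 3. Total length of long contours

First suppose that the couplings equal $\beta_c$ on the neighborhood $\hat R$ of $R$ of width $10L$, and call this measure $\nu_0$. Put $M=\lceil L^{\eta/20}\rceil$.

For a square $Q$ of side $s\le L$ meeting $R$, let $\mathcal N(Q)$ count its bonds whose contour reaches distance $s/2$ from them. Let $\hat Q$ be the concentric square of side $7s$. For $s\ge M$, the variable $\mathcal N(Q)$ is determined inside $\hat Q$. By Eq. (A2), its mean given the spins outside $\hat Q$ is at most $Ms^{11/8}$.

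This remains true near the boundary of $\Lambda$. There we use Eq. (A2) with the distance to the boundary as radius, and the sum over that distance is of the same order because $5/8<1$.

We claim that $\mathcal N(Q)\le M^2s^{11/8}$ for $s=M,M^2,\ldots$, up to $L$, except with probability $L^Ce^{-M}$. For $s=M$ this is trivial.

For a square $Q'$ of side $Ms$, we have $\mathcal N(Q')\le\sum\mathcal N(Q)$ over its $M^2$ subsquares. Divide these into 64 classes within which the squares $\hat Q$ are separated. Given the spins outside the $\hat Q$ of one class, the variables

$$\min\{\mathcal N(Q)/(M^2s^{11/8}),\,1\}$$

are independent, and their means sum to at most $M$. Since $e^z\le1+2z$ on $[0,1]$, their sum exceeds $3M$ with probability at most $e^{-M}$.

By the inductive hypothesis the truncation has no effect, outside the exceptional event. Hence $\mathcal N(Q')\le192M^3s^{11/8}\le M^2(Ms)^{11/8}$, which proves the claim. Covering a square of intermediate size by at most $CM^2$ of these squares gives (ii) under $\nu_0$, with failure probability $L^Ce^{-M}$.

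The actual measure $\nu$ has density proportional to $e^W$ with respect to $\nu_0$, where

$$W=\sum_{b\in\hat R}(J_b-\beta_c)(\sigma_b-u_c).$$

By (i), the derivative of $\ln\nu_0(e^{zW})$ is at most $CL^{3\delta}$ in modulus for $0\le z\le2$. The second moment of the density is therefore at most $e^{CL^{3\delta}}$. By the Schwarz inequality, (ii) fails under $\nu$ with probability at most

$$\big(L^Ce^{CL^{3\delta}-M}\big)^{1/2}.$$

This is negligible because $3\delta<\eta/20$.
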